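# A short proof that essential conformally homogeneous Lorentzian manifolds are plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky and Galaev proved that a simply connected, non-conformally flat Lorentzian manifold with a connected, transitive, essential group of conformal transformations is conformal to a complete homogeneous plane wave. We give a short proof that uses only textbook facts. The plane-wave metric is read off from the Maurer–Cartan form of a product of three exponentials. A quartic form built from the Weyl tensor then makes the identification global.

## 1. Introduction

A group of conformal transformations of $(M,c)$ is *essential* if it preserves no metric in the conformal class $c$. A *plane wave* is a Lorentzian manifold with a parallel null vector field such that $R(X,Y)=0$ and $\nabla_XR=0$ for all $X,Y$ orthogonal to that field.

**Theorem.** *Let $(M,c)$ be a connected, simply connected conformal Lorentzian manifold of dimension $n+2$ that is not conformally flat. Let $G$ be a connected Lie group of conformal transformations that is transitive and essential. Then there is a metric $g\in c$ with the following properties.*

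**(a)** *$(M,g)$ is a geodesically complete plane wave. More precisely, it is isometric to $\mathbb R\times\mathbb R^n\times\mathbb R$ with the metric*
$$2\,du\,dw+|dy|^2+\langle e^{uF}Be^{-uF}y,y\rangle\,du^2, \tag{1}$$
*where $B$ is a symmetric matrix and $F$ is a skew-symmetric matrix.*

**(b)** *The subgroup $G'=G\cap\operatorname{Isom}(M,g)$ is transitive on $M$.*

**(c)** *Every conformal transformation of $M$ is a homothety of $g$, and $\operatorname{Conf}(M,c)=\mathbb R\ltimes\operatorname{Isom}(M,g)$.*

Parts (a) and (b) give the main theorem of Alekseevsky and Galaev [AG, Theorem 1], with the metric in the normal form of Blau and O'Loughlin [BO]. Part (c) is [AG, Theorem 2] for this metric, and it comes out of our argument at no extra cost. Section 6 explains the role of the connectedness of $G$.

### Previous proofs

I know of two earlier proofs.

The proof in [AG] first shows that the isotropy representation is faithful, by invoking Alekseevsky's classification of the non-faithful case [A]. It then analyses the eigenvalues of an isotropy element, using a result on locally symmetric Weyl connections [DGS] in one case. It recognizes an open orbit as a plane wave by computing its Nomizu operator and curvature. Finally, it globalizes using the classification of homogeneous plane waves and their isometry algebras [BO, HMZ], and the determination of their conformal algebras [HS].

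Leistner, Mehidi and Zeghib [LMZ] simplified that argument and extended the result to locally conformally homogeneous manifolds. They use Gromov's theory of rigid transformations and the Jordan decomposition in algebraic groups. They obtain faithfulness from a theorem of Frances and Melnick [FM], and an invariant null line from the theorem of Di Scala and Olmos on irreducible subalgebras of $\mathfrak{so}(1,k)$ [DO]. They recognize the plane wave through a characterization by Killing fields, which they prove. Some of this machinery serves their more general local statement, which we do not reprove.

### What is new

The theorem is known, and the contribution is the proof. It uses none of the results just listed, and it treats all dimensions together. There are four simplifications.

1. **No faithfulness theorem is needed.** If the isotropy representation has a kernel, a single bracket produces exactly the isotropy element that the proof requires.
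2. **The one delicate eigenvalue case is settled by two traces.**
3. **The plane wave is written down directly.** A terminating exponential series gives the complete metric (1). No recognition criterion or classification is needed, and incomplete plane waves never appear.
4. **The conformal algebra need not be known.** The Weyl tensor and one vector field determine the global metric, and (a), (b) and (c) follow together.

Decomposing the Lie algebra under an isotropy element is the idea of [AG], and is also used in [LMZ]. Extracting a special element from the first prolongation goes back to [A]. The Weyl tensor is used to constrain conformal maps in [AG, §6]. The word "balanced" is borrowed from [DFMPZ].

## 2. Preliminaries

Lorentzian surfaces are conformally flat, so $n\ge1$. Fix $o\in M$, with stabilizer $H$, and a scalar product $\langle\,,\rangle$ on $V=T_oM$ in the conformal class. Let $\mathfrak g$ and $\mathfrak h$ be the Lie algebras of $G$ and $H$.

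For $X\in\mathfrak g$, let $X^*$ be the vector field with flow $\exp(tX)$, and put $\pi X=X^*(o)$. Then $\pi$ identifies $\mathfrak g/\mathfrak h$ with $V$. The isotropy representation is
$$j:\mathfrak h\to\mathfrak{co}(V)=\mathbb R\,\mathrm{id}\oplus\mathfrak{so}(V),\qquad j(Z)\,\pi X=\pi[Z,X].$$
We identify $\mathfrak{so}(V)$ with $\Lambda^2V$ by $(X\wedge Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$.

### 2.1. Three textbook facts

**(F1)** On a connected manifold of dimension at least $3$, a conformal vector field is determined by its 2-jet at one point. Moreover, the first prolongation of $\mathfrak{co}(V)$ is $V^*$. See [ČS, §1.6]. Explicitly, taking the Hessian of $Z^*$ at $o$ gives an injective $\mathfrak h$-equivariant map $\ker j\to V^*$, $Z\mapsto\xi$, such that
$$j([Z,X])\,Y=\xi(\pi X)\,Y+\xi(Y)\,\pi X-\langle\pi X,Y\rangle\,\xi^\sharp\qquad(X\in\mathfrak g,\ Y\in V). \tag{2}$$

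**(F2)** Consider a metric $2\,du\,dw+|dy|^2+h(u,y)\,du^2$ on $\mathbb R^{n+2}$ (see, for example, [B]). Its geodesic equations are
$$\ddot u=0,\qquad \ddot y=\tfrac12\dot u^2\,\nabla_yh,\qquad \ddot w=-\tfrac12\dot u^2\,\partial_uh-\dot u\,\langle\nabla_yh,\dot y\rangle .$$
The field $\partial_w$ and the forms $du\wedge dy^i$ are parallel. Up to the sign convention, the curvature tensor is
$$R=\sum_{i,k}T_{ik}\,(du\wedge dy^i)\otimes(du\wedge dy^k),\qquad T=\tfrac12\operatorname{Hess}_yh. \tag{3}$$
The Weyl tensor is given by the same formula with $T$ replaced by its trace-free part $T^\circ$. We use three consequences.

* If $h$ is linear in $y$, the metric is flat.
* If $h=\langle T(u)y,y\rangle$, the metric is a plane wave. It is complete, because the equation for $y$ is linear and $w$ is then found by integration.
* If $h=b|y|^2$ with $b$ constant, the metric is conformally flat. Indeed, $T^\circ=0$ and $\nabla R=0$, so the Weyl and Cotton tensors both vanish.

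**(F3)** A local isometry from a geodesically complete pseudo-Riemannian manifold to a connected one is a covering map [O, Chapter 7, Corollary 29].

### 2.2. Dilations and weights

Call $D\in\mathfrak h$ a *dilation* if $j(D)\in\mathrm{id}+\mathfrak{so}(V)$.

Dilations exist. Since $G$ is connected and $M$ is simply connected, $H$ is connected. If $j(\mathfrak h)$ were contained in $\mathfrak{so}(V)$, then $H$ would preserve $\langle\,,\rangle$. Translating this scalar product by $G$ would give an invariant metric in $c$, contrary to essentiality.

Fix a dilation $D$. For a finite-dimensional real $\mathfrak h$-module $N$, let $N_\lambda$ be the sum of the real generalized eigenspaces of $D$ whose eigenvalues have real part $\lambda$. We call it the space of *weight* $\lambda$. Equivariant maps preserve weights, and equivariant surjections are surjective on each weight space. Since $\operatorname{ad}D$ is a derivation and $j(D)-\mathrm{id}$ is skew,
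$$[\mathfrak g_\lambda,\mathfrak g_\mu]\subset\mathfrak g_{\lambda+\mu},\qquad\quad \langle V_\lambda,V_\mu\rangle=0\ \text{ unless }\lambda+\mu=2 .$$

Thus $V_{2-\lambda}$ is dual to $V_\lambda$. The space $\bigoplus_{\lambda>1}V_\lambda$ is totally null, so it has dimension at most one. Hence there is a number $a\ge0$ and a decomposition
$$V=\mathbb Rq\oplus E\oplus\mathbb Rp,\qquad q\in V_{1-a},\quad E\subset V_1,\quad p\in V_{1+a},$$
where $p,q$ are null, $\langle p,q\rangle=1$, and $E=\{p,q\}^\perp$ is Euclidean. (If $V=V_1$, take $a=0$ and any such decomposition.) In $\mathfrak{co}(V)$, the subspaces
$$q\wedge E,\qquad \mathbb R\,\mathrm{id}\oplus\mathbb R\,p\wedge q\oplus\mathfrak{so}(E),\qquad p\wedge E$$
have weights $-a$, $0$ and $a$ respectively.

Call $D$ *balanced* if $a=1$. Equivalently, $2$ is an eigenvalue of $j(D)$.

Choose lifts $Q\in\mathfrak g_{1-a}$ of $q$ and $P\in\mathfrak g_{1+a}$ of $p$. Choose also a subspace of $\mathfrak g_1$ that $\pi$ maps isomorphically onto $E$, and identify it with $E$.

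### 2.3. Exponential coordinates

For $(u,x,v)\in\mathbb R\times E\times\mathbb R$, put
$$\sigma(u,x,v)=\exp(uQ)\exp(x)\exp(vP)\in G,\qquad \Phi(u,x,v)=\sigma(u,x,v)\cdot o\in M .$$
If $P$ commutes with $Q$ and $E$, the formula for the differential of $\exp$ gives
$$\sigma^{-1}d\sigma=\Big(Q-[x,Q]+\tfrac12[x,[x,Q]]-\cdots\Big)du+\Big(dx-\tfrac12[x,dx]+\cdots\Big)+P\,dv. \tag{4}$$

Let $\omega=\pi(\sigma^{-1}d\sigma)$. At each point, $d\Phi$ is $\omega$ followed by the differential at $o$ of the conformal transformation $\sigma(u,x,v)$. Therefore, wherever $\omega$ is invertible, $\Phi$ is a local diffeomorphism and
$$g_0:=\langle\omega,\omega\rangle\quad\text{belongs to }\Phi^*c. \tag{5}$$

## 3. There is a balanced dilation

Suppose that no dilation is balanced. We show that $c$ is then conformally flat, which is a contradiction.

First, $j$ is injective. Otherwise, take $0\ne Z\in\ker j$, with its covector $\xi\ne0$. Null vectors span $V$, so we can choose $X\in\mathfrak g$ with $\pi X$ null and $\xi(\pi X)=1$. By (2), $[Z,X]$ is a dilation and $j([Z,X])\,\pi X=2\,\pi X$. So it is balanced, contrary to our assumption.

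Now fix any dilation $D$, so that $a\neq1$. Since $j$ is injective, the weights of $\mathfrak g$ lie in
$$\{1-a,\ 1,\ 1+a\}\cup\{-a,\ 0,\ a\}. \tag{6}$$
We claim that, for some linear form $\ell$ on $E$,
$$[P,E]=[P,Q]=[E,E]=0,\qquad [Q,x]=\ell(x)P\quad(x\in E). \tag{7}$$
These four brackets have weights $2+a$, $2$, $2$ and $2-a$. The weight $2+a$ never occurs in (6), so $[P,E]=0$.

**Case $a\ne2$.** The weight $2$ does not occur in (6). The weight $2-a$ occurs only when $a=\frac12$, and then $\mathfrak g_{3/2}=\mathbb RP$. This proves (7).

**Case $a=2$.** The weights of $\mathfrak h$ are even and those of $V$ are odd. Hence
$$\mathfrak g_{-1}=\mathbb RQ,\qquad\mathfrak g_1=E,\qquad\mathfrak g_3=\mathbb RP,\qquad\mathfrak h=\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2 .$$
Let $x\in E$, and write $[Q,x]=sD+K$ with $K\in\mathfrak g_0$ and $j(K)\in\mathbb R\,p\wedge q\oplus\mathfrak{so}(E)$.

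We have $j(D)p=3p$ and $j(K)p=tp$ for some $t$. If $t\neq0$, then $D-K/t$ is a balanced dilation. So $t=0$, that is, $j(K)\in\mathfrak{so}(E)$. The eigenvalues of $K$ on $V$ and on $\mathfrak{co}(V)$ are therefore purely imaginary, and so are those of $\operatorname{ad}K$ on $\mathfrak g$.

Since $\mathfrak g_{-1}$ is a line, $\mathfrak k=\bigoplus_{\lambda\ge-1}\mathfrak g_\lambda$ is a subalgebra. It contains $Q$, $x$, $D$ and $K$. The trace of $\operatorname{ad}K$ on $\mathfrak k$ is both real and purely imaginary, so it is zero. A commutator also has trace zero, so
$$0=\operatorname{tr}_{\mathfrak k}\operatorname{ad}[Q,x]=s\operatorname{tr}_{\mathfrak k}\operatorname{ad}D=s\,(-1+n+2\dim\mathfrak g_2+3).$$
Thus $s=0$ and $K=[Q,x]$.

The element $[K,Q]\in\mathbb RQ$ projects to $j(K)q=0$, so it vanishes. As in the usual proof of Jacobson's lemma, this gives
$$\operatorname{tr}_{\mathfrak g}(\operatorname{ad}K)^2=\operatorname{tr}_{\mathfrak g}\big(\operatorname{ad}K\circ[\operatorname{ad}Q,\operatorname{ad}x]\big)=\operatorname{tr}_{\mathfrak g}\big(\operatorname{ad}[K,Q]\circ\operatorname{ad}x\big)=0 .$$
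The eigenvalues of $\operatorname{ad}K$ are purely imaginary, so they all vanish. Hence $j(K)\in\mathfrak{so}(E)$ is zero, and $K=0$. We have shown that $[Q,E]=0$.

By the Jacobi identity, $[E,E]$ now commutes with $Q$, and $[P,Q]$ commutes with $E$. Both lie in $\mathfrak g_2$, which $j$ embeds in $p\wedge E$. Since $(p\wedge e)q=e$ and $(p\wedge e)e=-|e|^2p$ for $e\in E$, both vanish. This proves (7), with $\ell=0$.

**Conclusion.** By (4) and (7), $\omega=q\,du+dx+(dv+\ell(x)\,du)\,p$. This is invertible, and
$$g_0=2\,du\,dv+|dx|^2+2\ell(x)\,du^2 .$$
This metric is flat by (F2). By (5), $c$ is conformally flat near $o$, and hence everywhere by homogeneity. This is the desired contradiction.

## 4. The plane-wave metric

From now on $D$ is a balanced dilation, and we make no assumption on $\ker j$.

The weights of $V$ are $0,1,2$. Those of $j(\mathfrak h)$ are at most $1$, and those of $\ker j\subset V^*$ are at most $0$. Therefore
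$$\mathfrak g_2=\mathbb RP,\qquad \mathfrak g_\lambda=0\quad\text{for }\lambda>2 .$$
In particular $[P,E]=0$, $[D,P]=2P$, and $[Q,P]=\mu P$ for some $\mu\in\mathbb R$. Replace $Q$ by $Q-\frac\mu2D$, which is again a lift of $q$ of weight $0$. Then $[Q,P]=0$, so (4) applies.

The terms of (4) hidden in the dots have weight at least $3$, so they vanish. Sorting the remaining terms by weight gives
$$\omega=q\,du+(dx+Ax\,du)+\big(dv+\alpha(x,dx)+\beta(x)\,du\big)\,p .$$
Here the endomorphism $A$ of $E$, the bilinear form $\alpha$ and the quadratic form $\beta$ are defined by
$$Ax=\pi[Q,x],\qquad\alpha(x,x')P=-\tfrac12[x,x'],\qquad\beta(x)P=\tfrac12[x,[x,Q]].$$
The form $\omega$ is triangular with identity diagonal, so it is invertible everywhere. Expanding $\langle\omega,\omega\rangle$, we obtain
$$g_0=2\,du\,dv+|dx|^2+2\langle(C+F)x,dx\rangle\,du+\gamma(x)\,du^2,$$
for a symmetric endomorphism $C$, a skew endomorphism $F$ and a quadratic form $\gamma$ on $E$.

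Make the global change of coordinates
$$w=v+\tfrac12\langle Cx,x\rangle,\qquad y=e^{uF}x .$$
Then $dw=dv+\langle Cx,dx\rangle$ and $|dy|^2=|dx+Fx\,du|^2$. So $g_0$ becomes exactly the metric (1), with $\langle Bx,x\rangle=\gamma(x)-|Fx|^2$.

By (5) and (F2), the map
$$\Phi:(\mathbb R^{n+2},g_0)\longrightarrow(M,c)$$
is a conformal local diffeomorphism from a complete plane wave. It sends $\partial_w=\partial_v$ to $P^*$, because $P$ commutes with $Q$ and $E$. Since $c$ is homogeneous and not conformally flat, (F2) shows that $B$ is not a scalar matrix. Thus
$$\kappa:=\operatorname{tr}(B^\circ)^2>0 .$$

## 5. Globalization

**A quartic form.** Let $W$ be the Weyl tensor of $c$, of type $(1,3)$. For $X\in TM$, put
$$W_X=W(\,\cdot\,,X)X,\qquad S(X)=\operatorname{tr}(W_X^2).$$
Every conformal transformation preserves $S$.

We compute $S$ for $g_0$. By (F2), the bilinear form associated with $W_X$ is $\pm\sum T^\circ_{ik}\,\eta^i\otimes\eta^k$, where
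$$T^\circ=e^{uF}B^\circ e^{-uF},\qquad \eta^i=du(X)\,dy^i-dy^i(X)\,du .$$
The covectors $dy^i$ are orthonormal, and $du$ is null and orthogonal to them. So $g_0^{-1}(\eta^i,\eta^k)=du(X)^2\delta_{ik}$, and
$$(\Phi^*S)(X)=\kappa\,du(X)^4=\kappa\,g_0(\partial_w,X)^4. \tag{8}$$

By (8) and homogeneity, the zero set of $S$ in each tangent space of $M$ is $L^\perp$ for a unique null line $L$. Every conformal transformation preserves the line field $L$. The vector field $P^*$ spans $L$ on the open set $U=\Phi(\mathbb R^{n+2})$.

**The field $P^*$ is invariant up to scale.** Suppose that two conformal vector fields $Y,Y'$ on $M$ both span $L$ on some nonempty connected open set, so that $Y'=\phi Y$ there. For any $g_1\in c$, the tensor
$$\mathcal L_{\phi Y}\,g_1-\phi\,\mathcal L_Y g_1=d\phi\otimes Y^\flat+Y^\flat\otimes d\phi$$
is pointwise a multiple of $g_1$ and has rank at most $2<\dim M$. It therefore vanishes, so $\phi$ is constant. By (F1), $Y'=\phi Y$ on all of $M$.

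Apply this to $P^*$ and $f_*P^*$, where $f$ is a conformal transformation such that $f(U)$ meets $U$. We obtain
$$f_*P^*=\chi(f)\,P^*\quad\text{for a constant }\chi(f)\ne0. \tag{9}$$
This holds for all $f\in G$ near the identity, hence for all $f$ in the connected group $G$. By transitivity, $P^*$ then spans $L$ at every point of $M$. The same argument, with $M$ in place of $U$, now gives (9) for every conformal transformation $f$.

**The metric.** Let $g_1\in c$. By (8), (9) and transitivity, $S=\psi\,g_1(P^*,\cdot\,)^4$ for a smooth function $\psi>0$. So there is a unique metric $g\in c$, namely $(\psi/\kappa)^{1/4}g_1$, such that
$$S(X)=\kappa\,g(P^*,X)^4\qquad\text{for all }X\in TM. \tag{10}$$

*Proof of (a).* Comparing (8) with (10) gives $\Phi^*g=g_0$. Since $g_0$ is complete, $\Phi$ is a covering map by (F3). Since $M$ is simply connected, $\Phi$ is an isometry.

*Proof of (c).* Let $f$ be a conformal transformation. By (9) and the invariance of $S$, the metric $|\chi(f)|^{-1}f^*g$ also satisfies (10). Hence $f^*g=|\chi(f)|\,g$. The transformation $\exp(tD)$ fixes $o$ and multiplies $g_o$ by $e^{2t}$, so its homothety factor is $e^{2t}$. Therefore $f$ can be written uniquely as
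$$f=f'\exp(tD),\qquad f'\in\operatorname{Isom}(M,g),\quad t\in\mathbb R .$$

*Proof of (b).* If $f\in G$ in this decomposition, then $f'\in G'$ and $f'(o)=f(o)$. So $G'\cdot o=G\cdot o=M$. This completes the proof of the theorem. ∎

## 6. A remark on the connectedness of $G$

Connectedness of $G$ is a standing hypothesis in [AG] (see the abstract and §5 there), although the statement of their Theorem 1 does not repeat it. It can be dropped for (a), for (c), and for the homogeneity of $g$. It cannot be dropped for (b).

**Dropping it.** Let $G$ be transitive and essential, but possibly disconnected. Some $k\in H$ multiplies $\langle\,,\rangle$ by a factor $r\ne1$. Let $\theta_t$ act as $|\mu|^t$ on the generalized $\mu$-eigenspace of $\operatorname{Ad}k$ in $\mathfrak g\otimes\mathbb C$. The maps $\theta_t$ form a one-parameter group of automorphisms of $\mathfrak g$ preserving $\mathfrak h$. They multiply $\langle\,,\rangle$ by $r^t$, because the generalized eigenspaces for $\mu$ and $\nu$ in $V\otimes\mathbb C$ are orthogonal unless $\mu\nu=r$.

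Write $M=\tilde G/\tilde H$, where $\tilde G$ is the universal cover of the identity component of $G$. Since $\tilde H$ is connected, the $\theta_t$ induce diffeomorphisms of $M$ fixing $o$. These are conformal at $o$ and normalize the action of $\tilde G$, so they are conformal everywhere. The image of $\mathbb R\ltimes\tilde G$ in $\operatorname{Conf}(M,c)$ is connected, transitive and essential, and the theorem applies to it.

**Failure of (b).** Let $g$ be the metric (1) with $F=0$ and $B$ not scalar. The isometries
$$(u,y,w)\mapsto\big(u,\ y+b(u),\ w-\langle b'(u),y+\tfrac12b(u)\rangle+s\big),\qquad b''=Bb,\quad s\in\mathbb R,$$
and the homotheties $(u,y,w)\mapsto(u+t,e^ty,e^{2t}w)$ generate a connected transitive group $G^0$ that preserves $e^{-2u}g$. Adjoining $(u,y,w)\mapsto(u,2y,4w)$ gives an essential group $G$ with identity component $G^0$.

A transitive Lie subgroup of $G$ has a transitive identity component contained in $G^0$. So the only metrics in the conformal class that it can preserve are the constant multiples of $e^{-2u}g$. These are incomplete, since the null geodesic $y=0$, $w=0$ has affine parameter $e^{-2u}$.
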